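# On the condensation of hypersurfaces of constant scalar curvature.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the closed submanifolds of a riemannian manifold onto which hypersurfaces of constant $\sigma_2$-curvature can condense while that curvature tends to a finite, positive limit. They are the minimal submanifolds of codimension $2$ for which a certain scalar elliptic operator on the unit normal bundle has vanishing principal eigenvalue. Whenever condensation occurs, an entire punctured neighbourhood is foliated by such hypersurfaces, with no gaps. The same holds in codimension $m$ for the quotient $\sigma_m/\sigma_{m-2}$.

We also construct, in every hyperbolic space of dimension at least $4$, complete, non-compact, properly embedded hypersurfaces of constant scalar curvature and finite volume.

## 1 - Introduction.

**1.1 - Overview.** The condensation problem asks which submanifolds of a riemannian manifold are limits of hypersurfaces of constant curvature, and whether these hypersurfaces can be made to foliate a neighbourhood. For mean curvature, it has been studied by Ye [16], Mazzeo & Pacard [12] and Mahmoudi, Mazzeo & Pacard [11]. For scalar curvature and the higher curvatures, to our knowledge, only condensation at a point has been constructed in general ambient manifolds (see [10]). We solve the problem for scalar curvature, and for a family of curvature quotients, when the limit is a closed submanifold and the curvature tends to a finite, positive value.

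Let $M$ be an $(n+1)$-dimensional riemannian manifold and fix $2\leq m\leq n$. Let $\sigma_r$ denote the $r$'th elementary symmetric function of the principal curvatures of a hypersurface. The hypersurface is *admissible* whenever $\sigma_1,\cdots,\sigma_m>0$, and we then denote

$$Q:=\sigma_m/\sigma_{m-2}.\tag{1.1}$$

When $m=2$, we have $Q=\sigma_2$. If, in addition, $M$ is Einstein, then $2Q$ differs from the scalar curvature of the hypersurface by a constant.

Let $\Sigma\subseteq M$ be a closed, connected, minimal submanifold of codimension $m$. Let $E$ denote its normal bundle, $N$ its unit normal bundle, and $A_\nu$ its shape operator in the direction $\nu$. Its Jacobi operator is $J=\Delta^\perp+\mathcal{R}$, where $\mathcal{R}$ is the symmetric endomorphism of $E$ given, in terms of an orthonormal tangent frame $(e_a)$, by

$$\langle\mathcal{R}\nu,\nu\rangle:=|A_\nu|^2+\sum_a\mathrm{Sec}(e_a,\nu)\qquad\forall\nu\in N.$$

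We extend every function $u:N\to\mathbb{R}$ to a positively $1$-homogeneous function on $E$. We denote by $Du$ its gradient along the fibres, and by $\rho[u](\nu)$ the restriction to $\nu^\perp$ of its fibrewise hessian. For $k>0$, we define

$$L_ku:=\Delta^Hu+\langle\mathcal{R}\nu,Du\rangle+\Big(k+\frac12|A_\nu|^2\Big)\mathrm{Tr}\,\rho[u],\tag{1.2}$$

where $\Delta^H$ is the horizontal laplacian of the normal connection. Since $\mathrm{Tr}\,\rho[u]=\Delta_{S^{m-1}}u+(m-1)u$, this is a scalar elliptic operator over $N$. We denote its principal eigenvalue by $\lambda(k)$, so that $L_k\phi_k=\lambda(k)\phi_k$ for some $\phi_k>0$.

**Theorem 1.1.1**

*Let $\Sigma\subseteq M$ be a closed, connected, embedded submanifold of any positive codimension, and let $k>0$. The following assertions are equivalent.*

*(1) There exist compact domains $\Omega_i$, containing $\Sigma$ in their interiors and converging to $\Sigma$ in the Hausdorff sense, whose boundaries are smooth and admissible with constant curvature $Q=k_i\to k$.*

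*(2) $\Sigma$ has codimension $m$, is minimal, and satisfies $\lambda(k)=0$.*

*(3) There exist compact domains $(\Omega_s)_{0<s<\epsilon}$, decreasing to $\Sigma$ as $s\to0$, whose boundaries smoothly foliate a punctured neighbourhood of $\Sigma$, are diffeomorphic to $N$, and are admissible with constant curvature $Q=k(s)\to k$.*

**Remark 1.1.1.** Theorem 1.1.1 is proven in Section 4. Nothing is assumed in (1) about the topology or the shape of the domains.

**Remark 1.1.2.** In [12] and [11], tubes of large constant mean curvature are constructed about non-degenerate closed geodesics and minimal submanifolds. The linearised operator degenerates at infinitely many radii, and the families obtained there have infinitely many gaps. In the present setting, the linearised operators converge to the single elliptic operator (1.2), and no such resonance occurs.

Our second result concerns volume. Every complete, non-compact hypersurface of constant mean curvature in $\mathbb{H}^{n+1}$ has infinite volume (see [5]). For constant scalar curvature this fails when $n=2$, as Smith's pointed $k$-surfaces [13] show. We know of no earlier example with $n\geq3$.

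**Theorem 1.1.2**

*Let $2\leq m\leq n-1$ and $0<k<(n+1-m)/(m-1)$. There exists a complete, properly embedded, admissible hypersurface in $\mathbb{H}^{n+1}$, diffeomorphic to $\mathbb{R}\times S^{n-m}\times S^{m-1}$, which has constant curvature $Q=k$ and finite volume.*

*In particular, for all $n\geq3$, every number in $]-n(n-1),-(n-1)(n-2)[$ is the scalar curvature of some complete, non-compact, properly embedded hypersurface of finite volume in $\mathbb{H}^{n+1}$.*

**Remark 1.1.3.** Theorem 1.1.2 is proven in Section 5. The upper bound for $k$ is the limit of the curvatures of the round tubes about $\mathbb{H}^{n+1-m}$ as their radius tends to zero. We do not decide whether non-compact examples of finite volume exist for larger $k$.

**1.2 - The critical curvature.** A function $u$ with $\rho[u]>0$ is, in each fibre of $E$, the support function of a strictly convex body. The following result shows that $\phi_k$ is of this type. It describes the limiting shape of the cross-sections of the leaves in Theorem 1.1.1, which need not be round.

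**Theorem & Definition 1.2.1**

*Let $\Sigma$ be a closed, connected, minimal submanifold of codimension $m$. For all $k>0$, $\rho[\phi_k]>0$. The function $\lambda$ is continuous and strictly increasing, and tends to $+\infty$. It therefore has a zero in $]0,\infty[$ if and only if $\lambda(0^+)<0$. This zero is then unique, and we call it the critical curvature of $\Sigma$.*

**Remark 1.2.4.** Theorem & Definition 1.2.1 is proven in Section 3.3.

**Remark 1.2.5.** For every section $Y$ of $E$,

$$L_k\langle Y,\nu\rangle=\langle JY,\nu\rangle.\tag{1.3}$$

Since $\langle Y,\nu\rangle$ changes sign, every eigenvalue of $J$ is less than $\lambda(k)$. A submanifold with a critical curvature is thus strictly stable.

**1.3 - Applications.** The eigenvalue $\lambda(k)$ lies between the minimum and the maximum of

$$L_k1=(m-1)k+\frac{m+1}{2}|A_\nu|^2+\sum_a\mathrm{Sec}(e_a,\nu).\tag{1.4}$$

Theorems 1.1.1 and 1.2.1 therefore yield

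**Theorem 1.3.1**

*Let $\Sigma$ be a closed, connected, embedded minimal submanifold of codimension $m$ such that, for all $\nu\in N$,*

$$\frac{m+1}{2}|A_\nu|^2+\sum_a\mathrm{Sec}(e_a,\nu)<0.$$

*Then a punctured neighbourhood of $\Sigma$ is foliated by admissible hypersurfaces of constant $Q$.*

For example, every simple closed geodesic in a negatively curved manifold has a punctured neighbourhood foliated by locally strictly convex hypersurfaces of constant $\sigma_n/\sigma_{n-2}$. In an orientable $3$-manifold, these are tori of constant extrinsic curvature. Likewise, every closed, embedded minimal surface with $|A_\nu|^2<4/3$ in a hyperbolic $4$-manifold has a punctured neighbourhood foliated by circle bundles of constant scalar curvature.

**1.4 - Notation.** Principal curvatures are taken with respect to the outward normal, and are positive on small spheres. We set $\langle A_\nu e,e'\rangle:=\langle\nabla_ee',\nu\rangle$, so that the mean curvature vector $H$ satisfies $\langle H,\nu\rangle=\mathrm{Tr}\,A_\nu$. We denote the $2$-jet of $u$ by $j^2u$. Maximum principles and Schauder estimates are used as in [6].

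**1.5 - Structure.**

**Section 2 :** We write the equation $Q=k$ for tubes in a form which is regular at radius zero, and we linearise it there.

**Section 3 :** We prove that $L_k$ preserves fibrewise convexity.

**Section 4 :** We construct the foliations, and we use barriers to exclude all other condensation.

**Section 5 :** We construct tubes of finite volume about hyperbolic catenoids.

## 2 - Tubes and support functions.

**2.1 - Overview.** The field of unit normals of a tube remains an immersion when the tube collapses, a point of view due to Labourie [9]. For tubes about a geodesic of $\mathbb{H}^3$, Smith showed in [14] that, in terms of the support functions of the cross-sections, the equation $\sigma_2=k$ is regular and elliptic at radius zero. We use the same parametrisation about an arbitrary submanifold $\Sigma$ of codimension $m$. All calculations in this section are local.

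**2.2 - The curvature densities.** Identify a neighbourhood of $\Sigma$ with a neighbourhood of the zero section of $E$ via the exponential map. For $u:N\to\mathbb{R}$ small in $C^1$, define $y:N\to E$ by

$$y(\nu):=Du(\nu).$$

When $\rho:=\rho[u]>0$, this map parametrises, in each fibre, the boundary of the convex body with support function $u$. We then call its image the *tube* of $u$.

The normal connection yields splittings $T_\nu N=T_x\Sigma\oplus\nu^\perp$ and $T_yE=T_x\Sigma\oplus E_x$, with respect to which

$$dy(e,v)=(e,\nabla_ey+\rho v),$$

where $\nabla_e$ denotes differentiation along horizontal curves. Define the injective map

$$\Psi(e,v):=(e,\nabla_ey+v),$$

so that $dy=\Psi\circ\mathrm{diag}(\mathrm{Id},\rho)$. Since $\langle y,\nu\rangle=u$, the image of $\Psi$ is the hyperplane $\{(e,\xi)\ |\ \langle\xi,\nu\rangle=\nabla_eu\}$, which depends only on the $1$-jet of $u$. Let $\mathbf{n}$ be its unit normal for the metric of $M$, chosen on the side of $(0,\nu)$. Denote

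$$W:=\Psi^{-1}\circ\nabla\mathbf{n},$$

where $\nabla$ is here the Levi-Civita derivative along $y$. This endomorphism of $T_\nu N$ is a smooth function of $j^2u$, and

$$W=\mathrm{diag}(-A_\nu,\mathrm{Id})\quad\text{when}\quad u=0.\tag{2.1}$$

We define the *curvature densities* $P_r[u]$ by

$$\mathrm{Det}\big(\mathrm{diag}(\mathrm{Id},\rho)+\zeta W\big)=\sum_{r=0}^nP_r[u]\zeta^r.\tag{2.2}$$

They are smooth functions of $j^2u$, whether or not $y$ is an immersion.

**Lemma 2.2.1**

*Wherever $\rho>0$, the tube of $u$ satisfies $\sigma_r=P_r[u]/\mathrm{Det}(\rho)$. If, in addition, $j^2u$ is sufficiently small, then $\sigma_1,\cdots,\sigma_{m-1}>0$.*

**Proof:** The shape operator of the tube is $\mathrm{diag}(\mathrm{Id},\rho)^{-1}W$, which proves the first assertion.

Now diagonalise $\rho$, and expand (2.2) as a multilinear function of its eigenvalues $\rho_1,\cdots,\rho_{m-1}$. The coefficient of $\prod_{i\in I}\rho_i$ is the minor of $\mathrm{diag}(\mathrm{Id},0)+\zeta W$ obtained by deleting the rows and columns in $I$. Each of its $(m-1-|I|)$ remaining vertical rows is divisible by $\zeta$. By (2.1), this minor is thus $\zeta^{m-1-|I|}$ times a polynomial with bounded coefficients and with constant term $1+\mathrm{O}(|j^2u|)$. Since each $\rho_i$ is positive and $\mathrm{O}(|j^2u|)$, for $r\leq m-1$,

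$$P_r[u]=\sigma_{m-1-r}(\rho)\big(1+\mathrm{O}(|j^2u|)\big),$$

which proves the second assertion. $\square$

**2.3 - The linearisation.** We define

$$\mathcal{F}_k[u]:=kP_{m-2}[u]-P_m[u].\tag{2.3}$$

By Lemma 2.2.1, for small $u$ with $\rho[u]>0$, the function $\mathcal{F}_k[u]$ has the sign of $k-Q$, and the tube is admissible wherever $Q>0$.

**Lemma 2.3.1**

*If $\Sigma$ is minimal, then $\mathcal{F}_k[0]=0$ and $D\mathcal{F}_k[0]=L_k$.*

**Proof:** Fix a smooth function $u$, denote $\rho:=\rho[u]$, and consider the function $su$ for small $s$. By (2.1), the off-diagonal blocks of $W$ are $\mathrm{O}(s)$, and its diagonal blocks are $B=-A_\nu+\mathrm{O}(s)$ and $\mathrm{Id}+C$, where $C=\mathrm{O}(s)$. The determinant (2.2) thus equals

$$\mathrm{Det}(\mathrm{Id}+\zeta B)\big(\zeta^{m-1}(1+\mathrm{Tr}\,C)+s\zeta^{m-2}\mathrm{Tr}\,\rho\big)+\mathrm{O}(s^2).$$

By minimality, $\mathrm{Tr}\,B=\mathrm{O}(s)$ and $\sigma_2(A_\nu)=-|A_\nu|^2/2$, so that

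$$P_{m-2}[su]=s\,\mathrm{Tr}\,\rho+\mathrm{O}(s^2),\qquad P_m[su]=\mathrm{Tr}\,B-\frac s2|A_\nu|^2\mathrm{Tr}\,\rho+\mathrm{O}(s^2).\tag{2.4}$$

It remains to determine $\mathrm{Tr}\,B$ at a point $\nu$ over $x$. Extend $\nu$ to a local section of $N$ by parallel transport along the geodesics of $\Sigma$ leaving $x$, and denote $Y:=Du\circ\nu$. The field $\mathbf{n}$ is normal to the graph $\Sigma_s$ of $sY$, whose tangent space over $x$ is $\Psi(T_x\Sigma)$. This space is orthogonal to $\Psi(\nu^\perp)$ up to an error of $\mathrm{O}(s)$. Since the off-diagonal blocks of $W$ are also $\mathrm{O}(s)$,

$$\mathrm{Tr}\,B=\mathrm{div}_{\Sigma_s}\mathbf{n}+\mathrm{O}(s^2)=-\langle H_{\Sigma_s},\mathbf{n}\rangle+\mathrm{O}(s^2)=-s\langle JY,\nu\rangle+\mathrm{O}(s^2).$$

Finally, $\langle Y,\nu\rangle=u\circ\nu$ and $\nu$ is radially parallel, so that $\langle\Delta^\perp Y,\nu\rangle=\Delta^Hu$ at $x$. Hence

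$$\mathrm{Tr}\,B=-s\big(\Delta^Hu+\langle\mathcal{R}\nu,Du\rangle\big)+\mathrm{O}(s^2),$$

and the result follows by (2.4). $\square$

## 3 - Convexity.

**3.1 - Overview.** A solution of $\mathcal{F}_k[u]=0$ is only known to define a hypersurface where $\rho[u]>0$. Preservation of convexity by linear equations is studied, for example, by Janson & Tysk in [7]. In our case it takes a simple form: the hessian of $u$, viewed as a scalar function on a flag bundle, satisfies an elliptic equation of its own.

**3.2 - The equation for the hessian.** Let $\hat{N}$ denote the bundle over $\Sigma$ of orthonormal pairs $(\nu,\eta)$ in $E$, with $\eta$ taken up to sign. Its fibres are connected. For $u:N\to\mathbb{R}$, define $h[u]:\hat{N}\to\mathbb{R}$ by

$$h[u](\nu,\eta):=\langle\rho[u](\nu)\eta,\eta\rangle.$$

Note that $h[u]=u$ whenever $u$ is constant along the fibres. Furthermore, over each fibre,

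$$\int\mathrm{Tr}\,\rho[u]=(m-1)\int u,\tag{3.1}$$

so that $h[u]$ cannot vanish identically when $u$ is non-negative and non-trivial.

**Lemma 3.2.1**

*There exists a scalar, second-order, elliptic operator $\hat{L}_k$ over $\hat{N}$, with smooth coefficients, such that, for all $u\in C^4(N)$,*

$$h[L_ku]=\hat{L}_kh[u].\tag{3.2}$$

**Proof:** Define the positive-definite form $G(\xi,\eta):=k\langle\xi,\eta\rangle+\frac12\langle A_\xi,A_\eta\rangle$ over $E$. As a $1$-homogeneous function of $\xi\in E$,

$$L_ku=\Delta^Hu+\langle\mathcal{R}\xi,Du\rangle+G(\xi,\xi)\Delta_\xi u,$$

where $\Delta_\xi$ is the flat laplacian of the fibre. Denote $h(\xi,\eta):=D^2u(\xi)(\eta,\eta)$, and observe that

$$\Delta_\eta h=2\Delta_\xi u\quad\text{and}\quad\sum_i\partial_{\xi_i}\partial_{\eta_i}h=2\langle D\Delta_\xi u,\eta\rangle.$$

Since parallel transport is linear, $\Delta^H$ commutes with fibrewise differentiation. Differentiating twice in the direction of $\eta$ thus yields

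$$\begin{aligned}D^2(L_ku)(\xi)(\eta,\eta)={}&\Delta^Hh+\langle\mathcal{R}\xi,D_\xi h\rangle+\langle\mathcal{R}\eta,D_\eta h\rangle\\&+G(\xi,\xi)\Delta_\xi h+2G(\xi,\eta)\sum_i\partial_{\xi_i}\partial_{\eta_i}h+G(\eta,\eta)\Delta_\eta h,\end{aligned}\tag{3.3}$$

where $\Delta^H$ now acts over $E\oplus E$. When $\xi$ and $\eta$ are linearly independent, their Gram matrix for $G$ is positive-definite. The operator on the right-hand side is therefore elliptic over the set of independent pairs.

By homogeneity of $u$,

$$h(a\xi,b\eta+c\xi)=a^{-1}b^2h(\xi,\eta)\qquad\forall a>0,\ b\neq0,\ c\in\mathbb{R}.$$

Every function over $\hat{N}$ extends uniquely by this rule to the set of independent pairs. The extension is its pull-back through a submersion, multiplied by a fixed positive function. We define $\hat{L}_k$ by extending, applying the operator in (3.3), and restricting to $\hat{N}$. This operator is elliptic and satisfies (3.2). $\square$

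**3.3 - The principal eigenfunction.** We use the strong Krein-Rutman theorem [8]. If a compact operator of a Banach space sends every non-zero element of a closed, pointed, convex cone into the interior of that cone, then it has an eigenvector in this interior, with positive eigenvalue.

We also recall its standard consequences for $L_k$. The principal eigenvalue is the only eigenvalue with a positive eigenfunction. It is simple, it varies continuously with the coefficients, and it is also an eigenvalue of the adjoint, with eigenfunction $\psi_k>0$.

**Proof of Theorem 1.2.1:** Consider the cone

$$\mathcal{C}:=\{u\in C^{2,1/2}(N)\ |\ u\geq0,\ h[u]\geq0\}.$$

Choose $\mu$ greater than the zeroth-order coefficients of both $L_k$ and $\hat{L}_k$. The resolvent $(\mu-L_k)^{-1}$ is a compact operator of $C^{2,1/2}(N)$. Let $u\in\mathcal{C}$ be non-zero and denote $v:=(\mu-L_k)^{-1}u\in C^{4,1/2}(N)$. By (3.2),

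$$(\mu-\hat{L}_k)h[v]=h[u],$$

and the right-hand side is non-negative and, by (3.1), non-trivial. By the strong maximum principle, $v>0$ and $h[v]>0$, so that $v$ is interior to $\mathcal{C}$. It follows that $L_k$ has an eigenfunction in the interior of $\mathcal{C}$. Being positive, it is a multiple of $\phi_k$, and so $\rho[\phi_k]>0$.

For $k'>k$, we now have

$$L_{k'}\phi_k=\lambda(k)\phi_k+(k'-k)\mathrm{Tr}\,\rho[\phi_k]>\lambda(k)\phi_k.$$

Integrating against $\psi_{k'}$ yields $\lambda(k')>\lambda(k)$. Finally, integrating (1.4) against $\psi_k$ shows that $\lambda(k)$ is a weighted mean of $L_k1$, and thus tends to $+\infty$ with $k$. $\square$

## 4 - Condensation and foliations.

**4.1 - Overview.** We now prove Theorem 1.1.1. Trivially, (3) implies (1). We show that (2) implies (3) by bifurcation from a simple eigenvalue, in the manner of Crandall & Rabinowitz [3]. We show that (1) implies (2) using barriers.

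For the latter, recall from [1] and [15] that, if $S\leq S'$ are symmetric matrices and $S$ is admissible, then so too is $S'$, and $Q(S)\leq Q(S')$. This yields the following *comparison principle*. If two domains $\Omega'\subseteq\Omega$ share a boundary point at which $\partial\Omega$ is admissible, then $\partial\Omega'$ is also admissible at this point, and $Q(\partial\Omega')\geq Q(\partial\Omega)$ there.

**4.2 - Construction of the foliation.**

**Proof that (2) implies (3):** Denote $\phi:=\phi_k$ and $\psi:=\psi_k$. Define

$$\mathcal{G}(s,k',v):=\int_0^1D\mathcal{F}_{k'}[\theta sv]v\,d\theta.$$

This is a smooth map from a neighbourhood of $(0,k,\phi)$ in $\mathbb{R}\times\mathbb{R}\times C^{2,1/2}(N)$ into $C^{0,1/2}(N)$. By Lemma 2.3.1, it equals $\mathcal{F}_{k'}[sv]/s$ when $s\neq0$, and $L_{k'}v$ when $s=0$. In particular, it vanishes at $(0,k,\phi)$, where its derivative in the last two variables is

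$$(\dot{k},\dot{v})\mapsto\dot{k}\,\mathrm{Tr}\,\rho[\phi]+L_k\dot{v}.\tag{4.1}$$

The kernel of $L_k$ is spanned by $\phi$, and its image is $\psi^\perp$. By Theorem 1.2.1, $\int\psi\,\mathrm{Tr}\,\rho[\phi]>0$, so that (4.1) restricts to an isomorphism over $\mathbb{R}\times\phi^\perp$. The implicit function theorem thus yields a smooth curve $(k(s),v_s)$, starting at $(k,\phi)$, such that $u_s:=sv_s$ satisfies

$$\mathcal{F}_{k(s)}[u_s]=0.$$

For small $s$, the linearised problem remains elliptic and invertible. By elliptic regularity, each $v_s$ is smooth and the implicit function theorem applies at each such $s$ in every Hölder space. The function $v_s(\nu)$ is therefore smooth in both variables.

For small $s>0$, we have $u_s>0$, $\partial_su_s>0$ and $\rho[u_s]>0$. By Lemma 2.2.1, the tube of $u_s$ is admissible with $Q=k(s)$. In each fibre, the convex bodies with support functions $u_s$ are strictly nested and decrease continuously to the origin. Furthermore, the jacobian of $(s,\nu)\mapsto Du_s(\nu)$ in each fibre is $\partial_su_s\,\mathrm{Det}\,\rho[u_s]>0$. This map is thus a diffeomorphism from $]0,\epsilon[\times N$ onto a punctured neighbourhood of $\Sigma$. $\square$

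**4.3 - Obstructions to condensation.** Suppose now that (1) holds, and let $d$ denote the codimension of $\Sigma$.

**Lemma 4.3.1**

*We have $d\leq m$ and, if $d=m$, then $\Sigma$ is minimal.*

**Proof:** Suppose the contrary. Choose $x_0\in\Sigma$ and a local orthonormal frame $\nu_1,\cdots,\nu_d$ of the normal bundle. If $d=m$, choose them such that $\mathrm{Tr}\,A_{\nu_1}(x_0)<0$. In the resulting Fermi coordinates $(x,y)$, define

$$\beta:=y_1+\frac K2(y_2^2+\cdots+y_d^2)-\epsilon\,\mathrm{dist}_\Sigma(x,x_0)^2,$$

where $\epsilon>0$ is small and $K$ is large. At $x_0$, the gradient of $\beta$ is $\nu_1$. The shape operator of its level set has tangential block $B:=-A_{\nu_1}-2\epsilon\,\mathrm{Id}$, and depends on $K$ only through the term $K\,\mathrm{Id}$ in the remaining $(d-1)$ directions. Thus, as $K\to\infty$,

$$\sigma_r=\binom{d-1}{r}K^r+\mathrm{O}(K^{r-1})\ \ \forall r\leq d-1,\qquad\sigma_d=K^{d-1}\mathrm{Tr}\,B+\mathrm{O}(K^{d-2}).$$

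If $d=m$, then $\mathrm{Tr}\,B>0$ for small $\epsilon$. In both cases, we may therefore choose $K$, and then a compact neighbourhood $U$ of $x_0$, such that $\nabla\beta\neq0$ in $U$ and the level sets of $\beta$ in $U$ are admissible with $Q>2k$.

Let $p_i$ maximise $\beta$ over $\Omega_i\cap U$. Since $\beta(p_i)\geq0$, and since $x_0$ is the only point of $\Sigma\cap U$ where $\beta\geq0$, the sequence $(p_i)$ converges to $x_0$. For large $i$, $p_i$ is thus interior to $U$, and it lies on $\partial\Omega_i$ since $\nabla\beta\neq0$. By the comparison principle, $k_i>2k$, which is absurd. $\square$

**Lemma 4.3.2**

*We have $d\geq m$.*

**Proof:** Suppose that $d\leq m-1$. By Newton's inequalities, there exists $c>0$ such that, at every admissible point of a hypersurface where $Q\geq k/2$,

$$\sigma_d/\sigma_{d-1}\geq c.\tag{4.2}$$

Fix a small $\eta>0$, independent of $i$. Given a large $i$, choose $0<\epsilon<\eta$ such that the closed $\epsilon$-neighbourhood of $\Sigma$ is interior to $\Omega_i$. For $t\in[0,\eta]$, let $\Sigma_t$ be the image of $\Sigma$ under $\exp(tH)$, and let $T_t$ be its closed $(\epsilon+\eta t)$-neighbourhood.

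Consider the point of $\partial T_t$ in the direction of a unit normal $\nu$ of $\Sigma_t$. The outward velocity of $\partial T_t$ at this point is $\langle H_{\Sigma_t},\nu\rangle+\mathrm{O}(\eta)$. On the other hand, a round tube of radius $r$ has $(d-1)$ principal curvatures equal to $1/r+\mathrm{O}(1)$, and the rest are those of $-A_\nu$ up to $\mathrm{O}(r)$. Hence

$$\sigma_d/\sigma_{d-1}=-\langle H_{\Sigma_t},\nu\rangle+\mathrm{O}(\eta).$$

At a first point of contact of $T_t$ with $\partial\Omega_i$, the velocity would be non-negative, so that $\sigma_d/\sigma_{d-1}\leq\mathrm{O}(\eta)$. By the comparison principle, (4.2) would also hold at this point, which is impossible for small $\eta$. It follows that, for all large $i$, $\Omega_i$ contains the $\eta^2$-neighbourhood of $\Sigma_\eta$. This contradicts the convergence of $(\Omega_i)$ to $\Sigma$. $\square$

**Proof that (1) implies (2):** By the preceding lemmas, $\Sigma$ is minimal of codimension $m$. Suppose that $\lambda(k)\neq0$. By Theorem 1.2.1, for small $s>0$, the tube of $s\phi_k$ bounds a domain $T_s$, and these domains decrease to $\Sigma$. By Lemma 2.3.1,

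$$\mathcal{F}_{k_i}[s\phi_k]=s\big(\lambda(k)\phi_k+\mathrm{O}(s)+\mathrm{O}(|k_i-k|)\big).$$

There thus exists $s_0>0$ such that, for all $s\leq s_0$ and for all large $i$, $k_i-Q(\partial T_s)$ has everywhere the sign of $\lambda(k)$. Choose such an $i$ for which $\Omega_i$ is interior to $T_{s_0}$.

If $\lambda(k)>0$, let $s$ be maximal such that $T_s\subseteq\Omega_i$. At a common boundary point, $Q(\partial T_s)\geq k_i$, which is absurd. If $\lambda(k)<0$, let $s$ be minimal such that $\Omega_i\subseteq T_s$. Since $Q(\partial T_s)>k_i>0$, $\partial T_s$ is admissible. At a common boundary point, $k_i\geq Q(\partial T_s)$, which is again absurd. This completes the proof of Theorem 1.1.1. $\square$

## 5 - Hypersurfaces of finite volume.

**5.1 - Overview.** Fix $m$ and $k$ as in Theorem 1.1.2, and denote

$$p:=n+1-m\geq2,\qquad\delta:=p-(m-1)k\in]0,p[.$$

We construct tubes about $p$-dimensional catenoids. The size of the neck will be chosen so that $k$ plays the role of the critical curvature. The support function of the tube then decays exponentially, and we must show that it remains fibrewise convex all the way to infinity.

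**5.2 - Catenoids.** Write the metric of $\mathbb{H}^{p+1}\subseteq\mathbb{H}^{n+1}$ as $dr^2+\cosh^2(r)dz^2+\sinh^2(r)g_{S^{p-1}}$. For $b>0$, denote $c:=b^{p-1}\sqrt{1+b^2}$. The catenoid $\Sigma_b$ (see [4]) is the minimal hypersurface of revolution whose profile, parametrised by arc length, is given in terms of $f:=\sinh(r)$ by

$$(f')^2=1+f^2-c^2f^{2-2p},\qquad f''=f+(p-1)c^2f^{1-2p},\qquad z'=\frac{cf^{1-p}}{1+f^2},$$

with $f(0)=b$ and $z(0)=0$. The function $f$ is even, and $b\cosh(t)\leq f(t)\leq Ce^{|t|}$. The induced metric is $dt^2+f^2g_{S^{p-1}}$. Denote

$$\tau:=cf^{-p},\qquad\ell:=f'/f.$$

The principal curvatures are $\tau$, with multiplicity $(p-1)$, and $(1-p)\tau$. Moreover,

$$|A|^2=p(p-1)\tau^2,\qquad\ell^2=1+f^{-2}-\tau^2,\qquad\ell'=p\tau^2-f^{-2},\qquad\tau'=-p\ell\tau.\tag{5.1}$$

In particular, $\tau$, $\ell$ and all their derivatives are bounded, and vary continuously with $b$ in the uniform norm.

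The normal exponential map of $\Sigma_b$ in $\mathbb{H}^{n+1}$ is an embedding up to some positive radius, locally uniformly in $b$. Indeed, since $A$ is bounded, it suffices to verify that points of $\Sigma_b$ which are close in the ambient space are also close in $\Sigma_b$. The hyperbolic cosine of the distance between two points is

$$\cosh(r_1-r_2)+\cosh(r_1)\cosh(r_2)\big(\cosh(z_1-z_2)-1\big)+f_1f_2(1-\cos\vartheta),$$

where $\vartheta$ is their angular separation. When this is close to $1$, so that each of $|r_1-r_2|$, $|z_1-z_2|$ and $f_1\vartheta$ is small, $|t_1-t_2|$ is also small. This is because $r$ is a strictly increasing function of $|t|$ whose slope tends to $1$, and $z$ is odd and strictly increasing.

The normal bundle of $\Sigma_b$ has a parallel orthonormal frame whose first vector is tangent to $\mathbb{H}^{p+1}$. Rotationally invariant functions over $N$ thus identify with functions of $(t,\nu)$ over

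$$Z:=\mathbb{R}\times S^{m-1},$$

and we consider only such functions from now on. In Fermi coordinates, the ambient metric is the sum of the metric of $\mathbb{H}^m$, in the normal variable $y$, and the metric

$$e\mapsto\Big|\cosh|y|\,e-\frac{\sinh|y|}{|y|}y_1Ae\Big|^2$$

along $\Sigma_b$. By (5.1), for invariant functions, the objects of Section 2 therefore depend on $t$ and $b$ only through $\tau$ and $\ell$. In particular, Lemma 2.2.1 holds uniformly in $t$, and the operator (2.3) takes the form

$$\mathcal{F}^b[u]=\Phi(\nu,\tau,\ell,j^2u)\tag{5.2}$$

for some smooth function $\Phi$.

Since $A_\nu=\nu_1A$ and $\langle\mathcal{R}\nu,\nu\rangle=|A|^2\nu_1^2-p$, the linearisation (1.2) is

$$L^bu=\Delta u+\mathrm{div}_S(q\nabla_Su)+Vu,\tag{5.3}$$

where the subscript $S$ refers to $S^{m-1}$, and

$$\Delta:=\partial_t^2+(p-1)\ell\,\partial_t,\qquad q:=k+\frac12|A|^2\nu_1^2,\qquad V:=\frac{m+1}{2}|A|^2\nu_1^2-\delta.$$

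The corresponding operator $\hat{L}^b$ of Lemma 3.2.1 is uniformly elliptic with bounded coefficients. By (3.2), for every function $w$ of $t$ alone,

$$\hat{L}^bw=\Delta w+h[V]w,\qquad h[V]=-\delta+\mathrm{O}(f^{-2p}).\tag{5.4}$$

**5.3 - The ground state.** The operator $L^b$ is self-adjoint in $L^2(Z,f^{p-1}dtd\nu)$. Since $V$ tends to $-\delta$ at infinity, its essential spectrum lies in $]-\infty,-\delta]$. Let $\Lambda(b)$ denote the top of its spectrum.

Multiplication by $f^{(p-1)/2}$ conjugates $L^b$ to an operator on the fixed space $L^2(Z,dtd\nu)$ whose coefficients vary continuously with $b$ in the uniform norm. Its min-max values, and in particular $\Lambda$, are therefore continuous in $b$.

**Lemma 5.3.1**

*There exists an interval $I=[b_-,b_+]$ over which $\Lambda>-\delta$, and such that $\Lambda(b_-)>0>\Lambda(b_+)$.*

**Proof:** By (5.1), the function $w:=f^{1-p}$ satisfies $\Delta w=(1-p)\ell'w$, so that

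$$(\Delta+|A|^2)w=(p-1)f^{-2}w.\tag{5.5}$$

By (1.3), $L^b(\nu_1w)=((p-1)f^{-2}-p)\nu_1w$. Using $\nu_1w$ as a test function yields

$$\Lambda(b)\geq(p-1)\frac{\int f^{-1-p}dt}{\int f^{1-p}dt}-p.$$

The denominator is at most $\pi b^{1-p}$. For $b\leq1/2$, we have $f\leq2b$ over $[-b/2,b/2]$, so that the numerator is at least $b(2b)^{-1-p}$. Hence $\Lambda(b)\to+\infty$ as $b\to0$.

Now let $u$ have compact support. Integrating by parts over $S^{m-1}$ yields

$$\int_{S^{m-1}}\nu_1^2|\nabla_Su|^2-(m+1)\nu_1^2u^2+2u^2=\int_{S^{m-1}}|\nu_1\nabla_Su-u\nabla_S\nu_1|^2\geq0.$$

Thus, with respect to the measure $f^{p-1}dtd\nu$, and bearing in mind (5.5),

$$\begin{aligned}\int_ZuL^bu&\leq\int_Z-u_t^2+(|A|^2-\delta)u^2\\&=\int_Z-w^2\big((u/w)_t\big)^2+\big((p-1)f^{-2}-\delta\big)u^2.\end{aligned}$$

Hence $\Lambda(b)\leq(p-1)b^{-2}-\delta$. It now suffices to choose $b_-$ such that $\Lambda(b_-)>0$, and to let $b_+$ be the least $b>b_-$ at which $\Lambda=-\delta/2$. $\square$

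Denote $\omega:=\cosh^{1-p}(t)$, and define the weighted spaces

$$X:=\omega\,C^{4,1/2}(Z),\qquad Y:=\omega\,C^{2,1/2}(Z),$$

where the Hölder spaces are those of functions with finite uniform Hölder norm. Both are contained in $L^2(Z,f^{p-1}dtd\nu)$. Fix $o\in Z$, and let $X_0$ consist of those elements of $X$ which vanish at $o$.

**Lemma 5.3.2**

*For all $b\in I$, $\Lambda(b)$ is a simple, isolated eigenvalue of $L^b$, with a positive eigenfunction $\phi_b\in X$, which we normalise by $\phi_b(o)=1$. The map*

$$\mathbb{R}\times X_0\to Y;\qquad(\dot{\mu},\dot{v})\mapsto(L^b-\Lambda(b))\dot{v}-\dot{\mu}\phi_b\tag{5.6}$$

*is an isomorphism. Furthermore, if $\Lambda(b)=0$, then $h[\phi_b]>0$.*

**Proof:** Since $\Lambda:=\Lambda(b)$ lies above the essential spectrum, it is an isolated, simple eigenvalue with a positive eigenfunction. By local elliptic estimates, this function tends to zero at infinity. As $|t|\to\infty$, both $V-\Lambda$ and $\omega^{-1}(L^b-\Lambda)\omega$ tend to $-\delta-\Lambda<0$. By the maximum principle, $\phi_b\leq C\omega$, and by the Schauder estimates, $\phi_b\in X$.

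For the same reason, upon subtracting a compactly supported function, we may make the zeroth-order coefficient of the conjugate operator $\omega^{-1}\circ(L^b-\Lambda)\circ\omega$ uniformly negative. The resulting operator is invertible between the unweighted Hölder spaces. It follows that $L^b-\Lambda:X\to Y$ is Fredholm of index zero. Its kernel is spanned by $\phi_b$ so that, by symmetry, its image is $\phi_b^\perp$. The map (5.6) is thus an isomorphism.

Suppose finally that $\Lambda=0$. Choose $\mu$ so large that $\mu-L^b:X\to Y$ is invertible and $\mu>\sup h[V]$. Define

$$u_0:=\omega,\qquad u_{i+1}:=\mu(\mu-L^b)^{-1}u_i.$$

Then $h[u_0]=\omega>0$ and $(\mu-\hat{L}^b)h[u_{i+1}]=\mu h[u_i]$. Since these functions all decay at infinity, the maximum principle yields $h[u_i]\geq0$ for all $i$. By the spectral theorem, $(u_i)$ converges in $L^2$ to a positive multiple of $\phi_b$, so that $h[\phi_b]\geq0$. This function is non-trivial by (3.1), and satisfies $\hat{L}^bh[\phi_b]=0$. By the strong maximum principle, it is positive. $\square$

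**5.4 - The non-linear problem.**

**Lemma 5.4.1**

*There exist sequences $s_i\to0^+$, $b_i\to b_*\in I$ and $v_i\to\phi_{b_*}$ in $X$ such that $\Lambda(b_*)=0$ and, for all $i$,*

$$\mathcal{F}^{b_i}[s_iv_i]=0.$$

**Proof:** For $v\in X$ such that $v(o)=1$, and for small $s$, define

$$\mathcal{G}(s,b,\mu,v):=\int_0^1D\mathcal{F}^b[\theta sv]v\,d\theta-\mu v\in Y.$$

By (5.2), this map and its derivative in $(\mu,v)$ are continuous in all variables. It vanishes at $(0,b,\Lambda(b),\phi_b)$, where this derivative is the isomorphism (5.6). For each $b_0\in I$, the implicit function theorem thus yields a locally unique, continuous solution $(\mu,v)(s,b)$ near $(0,b_0)$.

For $b$ near $b_0$, $\mu(0,b)$ is an eigenvalue of $L^b$ close to $\Lambda(b_0)$. By continuity of the first two min-max values, it equals $\Lambda(b)$, and so $v(0,b)=\phi_b$. By local uniqueness and compactness of $I$, these solutions therefore join to form a continuous solution over $[0,\epsilon[\times I$.

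By Lemma 5.3.1, $\mu(s,b_-)>0>\mu(s,b_+)$ for all small $s$, so that $\mu(s,b_s)=0$ for some $b_s\in I$. The result follows upon choosing a sequence $s_i\to0^+$ along which $b_s$ converges. $\square$

**5.5 - Convexity at infinity.** Let $a$ denote the positive root of $a(a-p+1)=\delta$. Since $0<\delta<p$,

$$p-1<a<p.\tag{5.7}$$

**Lemma 5.5.1**

*There exists $C>0$ such that, for all large $i$, over the whole of $\Sigma_{b_i}$,*

$$C^{-1}f^{-a}\leq h[v_i]\leq Cf^{-a}.$$

**Proof:** All estimates that follow are uniform in $i$, and we denote $\hat{L}:=\hat{L}^{b_i}$. Since $(v_i)$ is bounded in $X$, (5.2) and Taylor's theorem show that $L^{b_i}v_i$ and its first two derivatives are $\mathrm{O}(s_i\omega^2)$. Since $2p-2\geq p$, it follows by (3.2) that

$$\big|\hat{L}h[v_i]\big|\leq Cs_if^{-p}.\tag{5.8}$$

By (5.1) and (5.4), for every fixed $\gamma$,

$$\hat{L}f^{-\gamma}=\big(\gamma(\gamma-p+1)-\delta+\mathrm{O}(f^{-2})\big)f^{-\gamma}.$$

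Thus, as $|t|\to\infty$,

$$\hat{L}f^{-a}=\mathrm{o}(f^{-p})\quad\text{and}\quad\hat{L}f^{-p}=\big((m-1)k+\mathrm{o}(1)\big)f^{-p}.$$

Denote $w_\pm:=f^{-a}\pm f^{-p}$. There exist $T,c_0>0$ such that, for $|t|\geq T$,

$$w_\pm\geq\frac12f^{-a},\qquad\pm\hat{L}w_\pm\geq c_0f^{-p},\qquad h[V]<0.$$

By Lemma 5.3.2, $h[\phi_{b_*}]>0$. Since $h[v_i]$ converges uniformly to this function, the desired bounds hold over $|t|\leq T$ for large $i$. In particular, there exists $\epsilon>0$, independent of $i$, such that the functions

$$h[v_i]-\epsilon w_+\quad\text{and}\quad\epsilon^{-1}w_--h[v_i]$$

are non-negative along $|t|=T$. Both tend to zero at infinity and, by (5.8), for large $i$, both are supersolutions of $\hat{L}$ over $|t|\geq T$. Since the zeroth-order coefficient $h[V]$ is negative there, both are non-negative by the maximum principle, and the result follows. $\square$

**Proof of Theorem 1.1.2:** Fix a large $i$ and denote $u:=s_iv_i$. By Lemma 5.5.1, $\rho[u]>0$ everywhere, so that the tube $S$ of $u$ is a smooth hypersurface, diffeomorphic to $\mathbb{R}\times S^{p-1}\times S^{m-1}$. Since $\mathcal{F}^{b_i}[u]=0$ and $j^2u$ is uniformly small, Lemma 2.2.1 shows that $S$ is admissible with $Q=k$.

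The hypersurface $S$ lies in an embedded tubular neighbourhood of the properly embedded catenoid, and meets each normal fibre in the boundary of a convex body. It is thus properly embedded, and hence complete. Its volume element is $|\mathrm{Det}\,\Psi|\,\mathrm{Det}\,\rho[u]$ times that of $N$, and $\Psi$ is bounded. By Lemma 5.5.1 and (5.7),

$$\mathrm{Vol}(S)\leq C\int_{-\infty}^\infty f^{\,p-1-a(m-1)}dt<\infty.$$

Finally, when $m=2$, Gauss' equation shows that $S$ has scalar curvature $2k-n(n-1)$. As $k$ varies in $]0,n-1[$, this takes every value in $]-n(n-1),-(n-1)(n-2)[$. $\square$

**Remark 5.5.6.** The ideal boundary of $S$ is that of the catenoid, and so consists of two disjoint round spheres of codimension $m$ in the sphere at infinity. In the asymptotic Plateau problem of Guan & Spruck [2], the ideal boundary is instead a hypersurface.

## A - Bibliography.

[1] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second order elliptic equations III: functions of the eigenvalues of the Hessian, *Acta Math.*, **155**, (1985), 261–301

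[2] Guan B., Spruck J., Hypersurfaces of constant curvature in hyperbolic space II, *J. Eur. Math. Soc.*, **12**, (2010), 797–817

[3] Crandall M. G., Rabinowitz P. H., Bifurcation from simple eigenvalues, *J. Funct. Anal.*, **8**, (1971), 321–340

[4] do Carmo M., Dajczer M., Rotation hypersurfaces in spaces of constant curvature, *Trans. Amer. Math. Soc.*, **277**, (1983), 685–709

[5] Frensel K. R., Stable complete surfaces with constant mean curvature, *Bol. Soc. Brasil. Mat.*, **27**, (1996), 129–144

[6] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer, (2001)

[7] Janson S., Tysk J., Preservation of convexity of solutions to parabolic equations, *J. Differential Equations*, **206**, (2004), 182–226

[8] Krein M. G., Rutman M. A., Linear operators leaving invariant a cone in a Banach space, *Uspekhi Mat. Nauk*, **3**, (1948), 3–95

[9] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

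[10] Mahmoudi F., Constant $k$-curvature hypersurfaces in Riemannian manifolds, *Differential Geom. Appl.*, **28**, (2010), 1–11

[11] Mahmoudi F., Mazzeo R., Pacard F., Constant mean curvature hypersurfaces condensing on a submanifold, *Geom. Funct. Anal.*, **16**, (2006), 924–958

[12] Mazzeo R., Pacard F., Foliations by constant mean curvature tubes, *Comm. Anal. Geom.*, **13**, (2005), 633–670

[13] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, (2006), 509–557

[14] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, arXiv preprint, (2019)

[15] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.*, **175**, (1995), 151–164

[16] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.*, **147**, (1991), 381–396
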